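# Asymptotic normality of the empirical angular measure in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit distribution of the rank-based empirical angular measure of multivariate extremes has been known only in dimension two. We prove a functional central limit theorem in every dimension and for every norm, with an explicit influence function and a valid multiplier bootstrap. For sets, our smoothness assumption reduces to the classical one in dimension two. For smooth test functions and $\ell_p$ norms with $p<\infty$, no assumption on the angular measure is needed. The same argument gives a Donsker theorem for the empirical copula on non-rectangular sets.

## 1. Introduction

The angular (or spectral) measure $\Phi$ describes the dependence between the extremes of a random vector in $\mathbb R^d$. Its standard nonparametric estimator $\hat\Phi$ is based on ranks. The best previous results are as follows.

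- **Dimension two.** Einmahl, de Haan and Piterbarg [6] proved a functional central limit theorem (CLT) for the maximum norm. Einmahl and Segers [8] extended it to $\ell_p$ norms and allowed atoms at the endpoints. Lhaut and Segers [11] gave an asymptotic expansion.
- **Higher dimensions.** Janßen and Wan [10] proved consistency. Clémençon, Jalalzai, Lhaut, Sabourin and Segers [3] proved concentration bounds, with a logarithmic loss, for sets bounded away from the faces of the sphere. Quaini and Zhou [12] prove a CLT for angular second moments with known margins. Their rank-based CLT assumes weak convergence of the rank-based tail empirical measure.
- **Rectangles.** For the stable tail dependence function, CLTs are known in any dimension [7, 1]. They involve only sets whose boundaries are parallel to the axes.

The introduction of [3] records two open problems: the limit distribution of $\hat\Phi$ for $d\ge3$, and the asymptotic normality of the empirical copula "in even a single non-rectangular set".

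**What is new.** Theorems 1 and 2 settle the first problem. They allow sets that reach the boundary of the sphere, unbounded angular densities and mass on lower-dimensional faces. Theorem 2 also allows singular angular measures.

Theorem 3 answers the second problem. Earlier work there treats rectangles [14] and functions of bounded variation [13]. I recall a conference announcement of sufficient conditions for the second problem by M. Lalancette, with A. Bücher, J. Segers and S. Volgushev. I know of no written version and cannot compare hypotheses, so the main claim of novelty concerns Theorems 1 and 2.

**Method.** We use the key idea of Genest and Segers [9]. They write a rank statistic as an integral of ordinary empirical processes, and control the singular integral by weak convergence in a weighted supremum norm. They start from Stute's representation of the empirical copula, which is available only for rectangles.

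Here the weighted convergence also supplies the representation. By tightness, the rank transformation is close to one of finitely many smooth deterministic maps, and a thin tube around the displaced boundary absorbs the remaining error. Related devices are the framing sets of [6, 8, 3] and the use of tightness in [16]. The bootstrap scheme follows [2].

## 2. Results

Throughout, $|\cdot|$ is the maximum norm, $e^vz=(e^{v_j}z_j)_j$, and $K$ is a constant that may change from line to line.

### 2.1 Setting

Let $X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$ with continuous margins $F_j$, and put $Z_{ij}=1/(1-F_j(X_{ij}))$. Fix any norm $\|\cdot\|$ and let
$$E=[0,\infty)^d\setminus\{0\},\qquad S=\{z\in E:\|z\|=1\},\qquad E_0=\{z\in E:\|z\|\ge1/2\}.$$
We identify subsets of $S$ with cones in $E$, and functions on $S$ with $0$-homogeneous functions on $E$.

We assume multivariate regular variation: as $s\to\infty$, $sP(Z_1/s\in\cdot)\to\nu$ weakly on each set $\{\|z\|\ge a\}$, $a>0$. The angular measure $\Phi$ is the finite measure on $S$ with
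$$\int g\,d\nu=\int_S\int_0^\infty g(\theta/r)\,dr\,\Phi(d\theta).$$

Let $k\to\infty$ and $k/n\to0$. Put
$$t=k^{-1/2},\qquad Z_i^n=(k/n)Z_i,\qquad \nu_n=(n/k)P(Z_1^n\in\cdot).$$
With $R_{ij}=\#\{l:X_{lj}\ge X_{ij}\}$ and $\hat Z_i=(k/R_{ij})_j$, the empirical angular measure is
$$\hat\Phi f=\frac1k\sum_{i=1}^n g_f(\hat Z_i),\qquad g_f(z)=f(z)1\{\|z\|\ge1\}.$$

**Bias.** Say that $z$ is *multiplicatively $\varepsilon$-close* to $z'$ if $z=e^vz'$ with $|v|\le\varepsilon$. Say that it is *additively $\varepsilon$-close* if $\|z-z'\|\le\varepsilon\|z'\|$. Conditions $(B_\times)$ and $(B_+)$ are the following statement, in the respective sense.

> There are $\varepsilon_n=o(t)$ and finite measures $\pi_n$, concentrated on pairs $(z,z')$ with $z$ $\varepsilon_n$-close to $z'$, whose two marginals differ from $\nu_n$ and $\nu$ by $o(t)$ in total variation on $E_0$.

The case $\varepsilon_n=0$ is a total variation condition of the kind used in [8, 11]. Section 2.4 shows that $(B_+)$ only restricts the growth of $k$.

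### 2.2 Sets and densities

A *box* is a product of intervals, possibly degenerate or unbounded. A Borel set $A\subset\mathbb R^d$ is *$N$-tame* if, for every box $B$, each coordinate projection of $B\cap A$ and of $B\setminus A$ is a union of at most $N$ intervals. Convex sets and coordinatewise monotone sets are 2-tame. Indeed, the slices of $B$ that meet such a set form an interval, and so do the slices contained in it.

A family $\{A_a:a\in\mathbb R^l\}$ is *definable* if the relation $z\in A_a$ is given by a first-order formula in polynomials and $\exp$. Semialgebraic families are examples. By o-minimality [18; 5, Chapters 3 and 5], a definable family is jointly Borel and is a VC class, and the members of a definable family of subsets of $\mathbb R$ are unions of boundedly many intervals. Hence the members of any definable family are $N$-tame for a common $N$.

A *base class* consists of a definable family and finitely many further tame sets. A class is *admissible* if, for some $N$, each member is a Boolean combination of at most $N$ sets from a base class. Examples on $S$ are:

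- all polyhedral cones with a bounded number of facets;
- the sets $\{\theta:\theta\le s\}$, $s\in[0,1]^d$, for an $\ell_p$ norm;
- any finite family of convex cones.

A base class of cones is *transversal* if there is $K$ such that the following holds for all small $\varepsilon$, all its members $A$ and all $z$. If the points additively $\varepsilon$-close to $z$ meet both $A$ and $E\setminus A$, then so do the points multiplicatively $K\varepsilon$-close to $z$.

Let $V$ be $\mathbb R^J$, or $\mathbb R^J/\mathbb R\mathbf 1$ with $|J|\ge2$. Let $e_j$ be the images of the basis vectors, and let $\Omega\subset V$ be open and convex. For a function $\lambda$ on $\Omega$, extended by zero, put
$$\|\lambda\|_*=\sum_{j\in J}\int_{V/\mathbb Re_j}\sup_s|\lambda(y+se_j)|\,dy,$$
where $dy\,ds$ is Lebesgue measure on $V$. Call an integrable $\lambda\ge0$ *line-dominated* if it is continuous on $\Omega$, $\|\lambda\|_*<\infty$, and $\lambda$ tends to zero at both ends of almost every chord of $\Omega$ in each direction $e_j$.

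The map $\theta\mapsto(\log\theta_j)_{j\in J}$ identifies the face $S_J=\{\theta\in S:\theta_j>0\iff j\in J\}$ with $\mathbb R^J/\mathbb R\mathbf 1$.

> **(D)** On each face with $|J|\ge2$, $\Phi$ has a line-dominated density $\lambda_J$, possibly zero, in these coordinates.

> **(N)** For $\Phi$-almost every $\theta$, the map $v\mapsto\|e^v\theta\|$ is differentiable at $0$. Its gradient is denoted by $m(\theta)$.

Condition (D) allows atoms at the vertices, and it implies (N) by Rademacher's theorem. For $\ell_p$ with $p<\infty$, (N) always holds, with $m_j(\theta)=\theta_j^p$.

### 2.3 The theorems

Given signed measures $\mu_{f,j}$ on $\{\theta\in S:\theta_j>0\}$, define
$$\psi_f(z)=g_f(z)-\sum_j\int\theta_j\log_+\frac{z_j}{\theta_j}\,\mu_{f,j}(d\theta)-\sum_j\int f(\theta)\,m_j(\theta)\,\theta_j1\{z_j\ge\theta_j\}\,\Phi(d\theta).$$
We say that *the rank CLT holds for a class $\mathcal F$* if the following three statements are true.

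1. Uniformly in $f\in\mathcal F$,
$$\sqrt k(\hat\Phi f-\Phi f)=k^{-1/2}\sum_{i=1}^n\{\psi_f(Z_i^n)-\mathsf E\psi_f(Z_i^n)\}+o_P(1).$$
2. $\sqrt k(\hat\Phi-\Phi)$ converges weakly in $\ell^\infty(\mathcal F)$ to a tight centred Gaussian process $\mathbb G$ with covariance $\int\psi_f\psi_{f'}\,d\nu$.
3. Let $\xi_i$ be i.i.d. weights, independent of the data, with mean 1, variance 1 and values in a compact subset of $(0,\infty)$. Put
$$R^\xi_{ij}=\sum_l\xi_l1\{X_{lj}\ge X_{ij}\},\qquad \hat\Phi^\xi f=\frac1k\sum_i\xi_i\,g_f\big((k/R^\xi_{ij})_j\big).$$
For any fixed number of independent weight sequences, the processes $\sqrt k(\hat\Phi^\xi-\hat\Phi)$ and $\sqrt k(\hat\Phi-\Phi)$ converge jointly to independent copies of $\mathbb G$.

**Theorem 1 (sets).** *Let $d\ge2$, assume (D), and let $\mathcal A$ be an admissible class built from a base class of cones. Assume either $(B_\times)$, or that $(B_+)$ holds and the base class is transversal. Then the rank CLT holds for $\{1_A:A\in\mathcal A\}$. The measure $\mu_{A,j}$ equals $\lambda_J\,\partial_j1_A$ on each face $S_J$ with $j\in J$ and $|J|\ge2$, and vanishes elsewhere.*

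Here $\partial_j1_A$ is the distributional derivative in direction $e_j$. Along a line in that direction, it has mass $+1$ where the line enters $A$ and $-1$ where it leaves.

**Theorem 2 (smooth functions).** *Assume (N) and $(B_+)$. Let $\mathcal F$ consist of restrictions $f=\varphi|_S$ of functions $\varphi\in C^1(\mathbb R^d)$. On the unit ball, let these functions and their gradients be uniformly bounded, and let the gradients be equicontinuous. Let $\mathcal F$ be finite or, more generally, manageable in the sense of Section 3. Then the rank CLT holds for $\mathcal F$, with*
$$\mu_{f,j}(d\theta)=\{\theta_j\partial_j\varphi(\theta)-m_j(\theta)\,\theta\cdot\nabla\varphi(\theta)\}\,\Phi(d\theta).$$

For example, take the Euclidean norm. The rank estimator of the tail pairwise dependence matrix $\int\theta\theta^\top d\Phi$ of [4] is then asymptotically normal for every angular measure, provided $k$ grows slowly enough. This includes the discrete angular measures of max-linear models. The limit may be degenerate, as it is under tail independence.

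For the last theorem, let $U_1,\dots,U_n$ be i.i.d. from a copula $C$. Let $\alpha_n$ be their empirical process and $\alpha_{nj}(s)=\alpha_n\{u:u_j\le s\}$. Let $\hat C_n$ be the empirical measure of the vectors $\hat U_i$ of increasing ranks divided by $n+1$.

**Theorem 3 (empirical copula).** *Suppose that $C$ has a continuous density $c$ on $(0,1)^d$ and that, for some $\omega\in(0,1/2)$ and all $j$,*
$$\int\sup_{0<u_j<1}\{u_j(1-u_j)\}^\omega c(u)\,du_{-j}<\infty.\tag{C}$$
*Then, uniformly over any admissible class $\mathcal A$ of subsets of $(0,1)^d$,*
$$\sqrt n(\hat C_n-C)(A)=\alpha_n(A)+\sum_j\int_{(0,1)^d}\alpha_{nj}(u_j)\,c(u)\,\partial_j1_A(du)+o_P(1).$$
*This process converges weakly in $\ell^\infty(\mathcal A)$ to a tight centred Gaussian process.*

### 2.4 Checking the assumptions

**Bias.** Apply Skorokhod's representation theorem to the normalised restrictions to $E_0$ of $sP(Z_1/s\in\cdot)$ and $\nu$. This gives couplings whose additive displacement and marginal errors are at most some $\beta(s)\downarrow0$. So $(B_+)$ holds whenever $\sqrt k\,\beta(n/k)\to0$, which is true for all sufficiently slowly growing $k$. If $\Phi$ is concentrated on the top-dimensional face, the same argument gives $(B_\times)$.

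Polynomial growth of $k$ is possible for every $\Phi$. Take $X=\Phi(S)R\Theta+U$, with $R$ standard Pareto, $\Theta\sim\Phi/\Phi(S)$ and $U$ uniform on $[0,1]^d$, all independent. Then $Z=\Phi(S)R\Theta+O(1)$, so $(B_+)$ holds for $k=o(n^{2/3})$.

**Condition (D).** For $d=2$ we have $\lambda_{\{1,2\}}=\lambda(\theta_2,\theta_1)$, where $\lambda$ is the density used in [8]. So (D) is exactly the assumption in [8] that $\lambda$ is continuous on $[0,\infty)^2\setminus\{0\}$.

For general $d$ and the $\ell_1$ norm, $\lambda_J$ is a constant times $\prod_{j\in J}\theta_j$ times the usual simplex density. Changing the norm multiplies it by a bounded continuous function. A continuous density with $\lambda_J\le K(\min_{j\in J}\theta_j)^b$ for some $b>0$ decays exponentially in logarithmic coordinates, so it is line-dominated. This covers:

- finite Dirichlet mixtures;
- nondegenerate Hüsler–Reiss models, where $\lambda_J$ is a sum of Gaussian densities;
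- logistic models with parameter $\alpha\in(0,1)$, where
$$\lambda_J\propto\prod_j\theta_j^{-1/\alpha}\Big(\sum_j\theta_j^{-1/\alpha}\Big)^{\alpha-|J|}\le K(\min_j\theta_j)^{1/\alpha-1};$$
- asymmetric logistic models, which are rescaled logistic models on each face.

**Transversality.** If $\Phi$ charges a proper face, some restriction on the sets is necessary, because $\hat\Phi$ gives that face no mass.

The half-spaces $\{a\cdot z\ge0\}$ with $0<\eta\le|a_j|\le1$ are transversal. Additive closeness to the boundary gives $|a\cdot z|\le K\varepsilon\sum_j|a_j|z_j$, and multiplying each $z_j$ by $e^{\pm K'\varepsilon\operatorname{sign}a_j}$ then produces both signs. For $\ell_p$ norms, the sets $\{\theta_j\le s\}$ with $s\in[\eta,1-\eta]$ are transversal, as one sees by varying $z_j$ alone. For $d=2$ this is the restriction in [8, Theorem 3.2].

**Condition (C).** It holds for bounded densities. It also holds for bivariate densities with $c(u,v)\le K/\max\{u(1-u),v(1-v)\}$, the growth bound in [14].

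It holds for every nonsingular Gaussian copula. Write the conditional law of the $j$th normal score as $N(M,\sigma^2)$, where $M\sim N(0,1-\sigma^2)$, and put $b=1-\omega$. Maximising over that score bounds the integral in (C) by $\sigma^{-1}\mathsf E\exp\{bM^2/(2-2b\sigma^2)\}$. This is finite because $b<1$.

## 3. A linearisation lemma

Call a uniformly bounded class of functions *manageable* if it has a jointly Borel parametrisation by a Borel subset of a Polish space and, for some $\gamma\in(0,2)$, its covering numbers satisfy
$$\sup_Q\log N(\varepsilon,\cdot\,,L^2(Q))\le K\varepsilon^{-\gamma}.$$
The supremum is over probability measures. VC classes with such a parametrisation are manageable. Sums, products and composition with a Borel map preserve manageability.

In this section $Y_1,\dots,Y_n$ are i.i.d. in $\mathbb R^d$, with a law that may depend on $n$. Let $k\le n$, $k\to\infty$, $t=k^{-1/2}$ and $\Lambda_n=(n/k)P(Y_1\in\cdot)$. The weights $\xi_i$ are either as in Section 2.3 or identically 1. Put
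$$W_ng=t\sum_i\xi_ig(Y_i)-t^{-1}\Lambda_ng.$$

We use two standard maximal inequalities. If the members of a manageable class vanish outside a set $B$, then [15, Theorem 2.14.1] gives
$$\mathsf E\sup_g|W_ng|\le K\Lambda_n(B)^{1/2}.\tag{1}$$
If also $\Lambda_n(B)$ is bounded away from $0$ and $\infty$, and $\sup_g\Lambda_ng^2\le\sigma^2\le1$, then [17, Theorem 2.1] gives
$$\mathsf E\sup_g|W_ng|\le K(\sigma^{1-\gamma/2}+t\sigma^{-\gamma}).\tag{2}$$

Let $\rho\ge1$ be a continuous function on $\mathbb R^d$. Let $\mathbb B$ be the Banach space of Borel maps $h(y)=(h_1(y_1),\dots,h_d(y_d))$ with $\|h\|_\rho=\sup|h|/\rho<\infty$. Let $\mathcal H$ be a linear subspace of $\mathbb B$.

Let $\mathcal G$ be a manageable class. Suppose it has a manageable family of moduli $O_g(y,\varepsilon)$, nondecreasing in $\varepsilon$, with
$$|g(y+v)-g(y)|\le O_g(y,|v|).$$
Given Borel sets $D_n$ with $\Lambda_n(D_n^c)=o(t)$, define
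$$a_{g,h}(y)=\{g(y+th(y))-g(y)\}1_{D_n}(y),\qquad b_{g,h,\delta}(y)=O_g\big(y+th(y),\delta t\rho(y)\big)1_{D_n}(y).$$

**Lemma 4.** *Let $\hat Y_i$ be random vectors, and assume the following.*

- **(L1)** *$H_n$ converges weakly in $\mathbb B$ to a tight limit in the closure of $\mathcal H$. Uniformly over $i$ with $Y_i\in D_n$,*
$$|\hat Y_i-Y_i-tH_n(Y_i)|\le o_P(1)\,t\rho(Y_i).$$
- **(L2)** *There is a set $B$, with $\Lambda_n(B)$ bounded away from $0$ and $\infty$, outside which all $a_{g,h}$ and $b_{g,h,\delta}$ vanish when $h\in\mathcal H$ and $n\ge n_0(h,\delta)$.*
- **(L3)** *There are a constant $K$ and linear functionals $L_g$ on $\mathbb B$ of norm at most $K$ such that, for each $h\in\mathcal H$ and $\delta>0$, uniformly in $g$,*
$$\Lambda_na_{g,h}=tL_g(h)+o(t),\qquad \Lambda_nb_{g,h,\delta}\le K\delta t+o(t).$$

*Then*
$$\sup_g\Big|t\sum_i\xi_i\{g(\hat Y_i)-g(Y_i)\}-L_g(H_n)\Big|=o_P(1).$$

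It is essential that $K$ in (L3) does not depend on $h$ or $\delta$. The $o(t)$ terms may depend on both.

*Proof.* The indices with $Y_i\notin D_n$ contribute $o_P(1)$, because $\mathsf E\,t\sum_i\xi_i1\{Y_i\notin D_n\}=t^{-1}\Lambda_n(D_n^c)\to0$.

Fix $h\in\mathcal H$ and $\delta>0$. We have $|a_{g,h}|\le b_{g,0,\|h\|_\rho+1}$. By (L3), the second moments of $a_{g,h}$ and $b_{g,h,\delta}$ under $\Lambda_n$ therefore tend to zero uniformly in $g$. Letting $n\to\infty$ and then $\sigma\to0$ in (2) gives
$$\sup_g|W_na_{g,h}|+\sup_g|W_nb_{g,h,\delta}|=o_P(1).\tag{3}$$

By tightness and the portmanteau theorem, there is a finite set $\mathcal H_\delta\subset\mathcal H$ with the following property. For large $n$, with inner probability at least $1-\delta$, some $h\in\mathcal H_\delta$ satisfies $\|H_n-h\|_\rho<\delta$ and the $o_P(1)$ factor in (L1) is at most $\delta$. On this event, whenever $Y_i\in D_n$,
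$$|g(\hat Y_i)-g(Y_i)-a_{g,h}(Y_i)|\le b_{g,h,2\delta}(Y_i).$$
By (3) and (L3), uniformly in $g$ and $h\in\mathcal H_\delta$,
$$t\sum_i\xi_ia_{g,h}(Y_i)=L_g(h)+o_P(1),\qquad t\sum_i\xi_ib_{g,h,2\delta}(Y_i)\le2K\delta+o_P(1).$$
Also $|L_g(h)-L_g(H_n)|\le K\delta$ for the selected $h$. So on this event the supremum in the lemma is at most $3K\delta+o_P(1)$. Let $\delta\to0$. ∎

## 4. Moving the boundary of a tame set

Let $V$ and $\Omega$ be as in Section 2.2. We identify subsets of $V$ with their preimages in $\mathbb R^J$.

For a tame set $A$, let $o_A(y,\varepsilon)=1$ if the cube $y+(-2\varepsilon,2\varepsilon)^J$ meets both $A$ and $A^c$, and let it be $0$ otherwise. For a Boolean combination $A$ of tame sets, let $o_A$ be the maximum of these functions over the constituents. Then $o_A$ is Borel, and
$$|1_A(y+v)-1_A(y)|\le o_A(y,|v|),\qquad o_A(y+v,\varepsilon)\le o_A(y,\varepsilon+|v|).\tag{4}$$

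**Lemma 5.** *Let $\lambda$ be line-dominated, and let $A$ range over Boolean combinations of at most $N$ sets, each $N$-tame. There is $K=K(N)$ such that $\mu_{A,j}=\lambda\,\partial_j1_A$ is a signed measure on $\Omega$ of total variation at most $K\|\lambda\|_*$. For every bounded continuous $v:\Omega\to\mathbb R^J$ and all $\varepsilon,\delta>0$, uniformly in $A$ as $t\downarrow0$,*
$$\int o_A(y,\varepsilon)\lambda\,dy\le K\varepsilon\|\lambda\|_*,\tag{5}$$
$$\int o_A(y+tv(y),\delta t)\lambda\,dy\le K\delta t\|\lambda\|_*+o(t),\tag{6}$$
$$\int\{1_A(y+tv(y))-1_A(y)\}\lambda\,dy=t\sum_j\int v_j\,d\mu_{A,j}+o(t).\tag{7}$$

*Proof.* **The tube bound.** Let $A$ be $N$-tame and number the coordinates $1,\dots,|J|$. Put $A_0=A$ and $A_j=A_{j-1}+(-2\varepsilon,2\varepsilon)e_j$.

The trace of $A_{j-1}$ on a line in direction $e_j$ is a coordinate projection of the intersection of $A$ with a box. It is thus a union of at most $N$ intervals. So the trace of $A_j\setminus A_{j-1}$ has length at most $4N\varepsilon$, and Fubini's theorem gives
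$$\int_{A_{|J|}\setminus A}|\lambda|\le4N\varepsilon\|\lambda\|_*.$$
Apply this also to $A^c$ and sum over the constituents. This proves (5). The argument applies to $|\lambda|$ for any continuous $\lambda$ on $\Omega$.

**The measure.** Along each line in direction $e_j$, $1_A$ has at most $2N^2$ discontinuities. Hence $|\int_A\partial_j\phi|\le2N^2\|\phi\|_*$ for $\phi\in C_c^\infty(\Omega)$. So $\partial_j1_A$ is a Radon measure, and $|\int\phi\,d\partial_j1_A|\le2N^2\|\phi\|_*$ for all $\phi\in C_c(\Omega)$. Taking the supremum over $|\phi|\le\lambda$ bounds the total variation of $\mu_{A,j}$.

**The smooth case.** Suppose $\lambda$ and $v$ are smooth with compact support. For small $t$, the map $y\mapsto y+tv(y)$ is a diffeomorphism of $V$. It carries $\lambda$ to the density
$$\lambda_t=\lambda-t\sum_j\partial_j(v_j\lambda)+O(t^2),$$
where the expansion is uniform and the supports lie in a fixed compact set. Integrating over $A$ gives (7). Since $\|\lambda_t\|_*\to\|\lambda\|_*$, applying (5) to $\lambda_t$ gives (6).

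**The general case.** Take compactly supported cutoffs $\chi_l\uparrow1$ that eventually equal 1 on each compact subset of $\Omega$. The supremum of $(1-\chi_l)\lambda$ tends to zero on almost every chord. By dominated convergence, $\|(1-\chi_l)\lambda\|_*\to0$. Mollifying, we find for each $\eta\in(0,1)$ a function $0\le\lambda'\in C_c^\infty(\Omega)$ with $\|\lambda-\lambda'\|_*\le\eta$. Then choose a smooth, compactly supported $v'$ with $|v-v'|\le\eta$ on the support of $\lambda'$.

By (4) and (5), replacing $\lambda$ by $\lambda'$ changes the left sides of (6) and (7) by at most $K(\delta+\|v\|_\infty)\eta t$. Next replace $v$ by $v'$. In (6), it suffices to increase $\delta$ to $\delta+\eta$. In (7), the left side changes by at most
$$\int o_A(y+tv'(y),\eta t)\lambda'\,dy\le K\eta t\|\lambda'\|_*+o(t).$$
The two replacements change the right side of (7) by $O(\eta t)$, by the total variation bound. Divide by $t$, let $t\to0$, and then let $\eta\to0$. ∎

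## 5. Proof of Theorems 1 and 2

### Step 1: common properties

We may assume $|f|\le1$. In both theorems there are moduli $o_f(z,\varepsilon)\in[0,2]$, $0$-homogeneous in $z$ and nondecreasing in $\varepsilon$, with the following properties, uniformly in $f$. Here $v:S\to\mathbb R^d$ is any continuous map, and $K$ does not depend on $v$ or $\delta$.

- **(R0)** The classes $\{f\}$ and $\{o_f\}$ are manageable. For $w\in\mathbb R^d$, we have $|f(e^wz)-f(z)|\le o_f(z,|w|)$ and $o_f(e^wz,\varepsilon)\le o_f(z,\varepsilon+|w|)$.
- **(R1)** $\int o_f(\theta,\varepsilon)\,d\Phi\le K\varepsilon$.
- **(R2)** $\int o_f(e^{tv(\theta)}\theta,\delta t)\,d\Phi\le K\delta t+o(t)$.
- **(R3)** $\int\{f(e^{tv(\theta)}\theta)-f(\theta)\}\,d\Phi=t\sum_j\int v_j\,d\mu_{f,j}+o(t)$, and $|\mu_{f,j}|(S)\le K$.
- **(R4)** Let $\varepsilon,\delta$ be small and let $z$ be $\varepsilon$-close to $z'$, in the sense of the assumed bias condition. Then $|f(z)-f(z')|\le o_f(z',K\varepsilon)$ and $o_f(z,\delta)\le o_f(z',K(\delta+\varepsilon))$.

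For Theorem 1, use $o_A$ from Section 4 in logarithmic coordinates on each face, and zero at the vertices. Restriction to a face and increasing changes of coordinates preserve tameness, so Lemma 5 gives (R1)–(R3). The sets $\{(z,\varepsilon):o_A=1\}$ arising from a definable family are again a definable family, and bounded Boolean combinations preserve the VC property. With (4), this gives (R0). Property (R4) follows from (4) in the multiplicative case and from transversality in the additive case.

For Theorem 2, take $o_f=\min(2,K\varepsilon)$. Only (R3) needs checking. We have $e^{tv}\theta/\|e^{tv}\theta\|-\theta=O(t)$ uniformly. By (N), for $\Phi$-almost every $\theta$ its $j$th coordinate is $t\theta_j(v_j-m\cdot v)+o(t)$. Taylor's formula, equicontinuity of the gradients and dominated convergence give (R3).

We now set up Lemma 4 with $Y_i=\log Z_i^n$, but keep writing functions in the variable $z$. Take
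$$\rho(z)=(1\vee\|z\|)^{2/3},\qquad D_n=\{\|z\|\le k^{2/3}\},\qquad \mathcal H=\{h:h_j\in C_c^\infty(0,\infty)\},$$
with the convention $h_j(0)=0$. The standardised margins give $\nu_n(D_n^c)+\nu(D_n^c)\le Kk^{-2/3}=o(t)$. On $2D_n$ we have $t\rho\le2k^{-1/18}$.

By equivalence of norms, there is $\kappa$ with $|\log\|e^wz\|-\log\|z\||\le\kappa|w|$. Hence
$$O_f(z,\varepsilon)=o_f(z,\varepsilon)1\{\|z\|\ge1\}+1\{|\log\|z\||\le\kappa\varepsilon\}$$
is a modulus for $g_f$, and (L2) holds with $B=E_0$. Define
$$L_f(h)=\sum_j\int\!\!\int_0^1h_j(\theta_j/r)\,dr\,\mu_{f,j}(d\theta)+\sum_j\int f(\theta)m_j(\theta)h_j(\theta_j)\,\Phi(d\theta).$$
These functionals are uniformly bounded on $\mathbb B$, because $|h_j(s)|\le K\|h\|_\rho(1\vee s)^{2/3}$ and $r^{-2/3}$ is integrable at zero.

### Step 2: estimates under $\nu$

Fix $h\in\mathcal H$ and write $Tz=e^{th(z)}z$. We claim that, uniformly in $f$ and with $K$ independent of $h$ and $\delta$,
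$$\int_{2D_n}O_f(Tz,\delta t\rho(z))\,d\nu\le K\delta t+o(t),\tag{8}$$
$$\int(g_f\circ T-g_f)\,d\nu=tL_f(h)+o(t).\tag{9}$$
To prove uniformity it suffices to consider an arbitrary sequence $f=f_n$. We apply Fatou's lemma and dominated convergence along such a sequence.

Write $z=\theta/r$ and $\ell_t(\theta)=\log\|e^{th(\theta)}\theta\|$, so that $\ell_t=O(t)$. Since $h$ is Lipschitz, uniformly in $\theta$,
$$\log\|T(\theta/r)\|=-\log r+\ell_t(\theta)+O(t^2)\qquad\text{when }\log r=O(t).\tag{10}$$

*Proof of (8).* Suppose that $z\in2D_n$ and that the second term of $O_f(Tz,\delta t\rho(z))$ is nonzero. Then $|\log r|\le\kappa t\|h\|_\infty+\kappa\delta t\rho(z)$, which tends to zero uniformly. So $\rho(z)\le2$ for large $n$, and $\log r=O(t)$. By (10), for each $\theta$ the set of such $r$ has length at most $K\delta t+o(t)$.

The first term vanishes for $r>2$ when $n$ is large. With $\rho_r=(1\vee r^{-1})^{2/3}$, its integral is at most
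$$\int_0^2\int o_f(e^{th(\theta/r)}\theta,\delta t\rho_r)\,\Phi(d\theta)\,dr.$$
Divide the inner integral by $t$. By (R0) and (R1), the result is at most $K(\|h\|_\infty+\delta\rho_r)$, which is integrable in $r$. By (R2), its upper limit for fixed $r$ is at most $K\delta\rho_r$. The reverse Fatou lemma gives (8).

*Proof of (9).* Put $\Delta(z)=1\{\|Tz\|\ge1\}-1\{\|z\|\ge1\}$. Then
$$g_f(Tz)-g_f(z)=\{f(Tz)-f(z)\}1\{r\le1\}+f(z)\Delta(z)+\{f(Tz)-f(z)\}\Delta(z).$$
For the first term, apply (R3) with $v(\theta)=h(\theta/r)$ for each $r$. Properties (R0) and (R1) provide domination. This yields the first sum in $L_f(h)$.

The function $\Delta$ vanishes unless $\log r=O(t)$. By (10), $\int\Delta(\theta/r)\,dr=\ell_t(\theta)+O(t^2)$. By (N), $\ell_t(\theta)/t\to m(\theta)\cdot h(\theta)$ boundedly and almost everywhere. So the second term yields the second sum in $L_f(h)$.

The third term integrates to at most $O(t)\int o_f(\theta,t\|h\|_\infty)\,d\Phi=O(t^2)$.

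### Step 3: passing to $\nu_n$

By (R4) there is $K_0$ such that, for small $\varepsilon,\delta$ and $w$ $\varepsilon$-close to $w'$,
$$|g_f(w)-g_f(w')|\le O_f(w',K_0\varepsilon),\qquad O_f(w,\delta)\le3O_f(w',K_0(\delta+\varepsilon)).\tag{11}$$
To see the second inequality, note that $O_f\le3$, so it holds if the radial indicator on the right equals 1. Otherwise the radial indicator on the left is zero, $\|w\|$ and $\|w'\|$ lie on the same side of 1, and (R4) applies.

Let $z$ be $\varepsilon_n$-close to $z'$. For large $n$, each map $s\mapsto se^{th_j(s)}$ is 2-Lipschitz, both in ordinary and in logarithmic coordinates. So $Tz$ is $K\varepsilon_n$-close to $Tz'$. Also $\rho(z)\le2\rho(z')$, and $z\in D_n$ implies $z'\in2D_n$. Since $\varepsilon_n=o(t)$, (11) gives, for each $\delta>0$ and large $n$,
$$O_f(Tz,\delta t\rho(z))1_{D_n}(z)\le3O_f(Tz',3K_0\delta t\rho(z'))1_{2D_n}(z'),$$
$$|g_f(Tz)-g_f(Tz')|\le O_f(Tz',\delta t\rho(z'))1_{2D_n}(z')+2\cdot1\{z'\notin2D_n\}.$$

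The functions of $z$ and of $z'$ that occur here are bounded and vanish outside $E_0$. We may therefore integrate against $\pi_n$ and replace its marginals by $\nu_n$ and $\nu$, at a cost of $o(t)$. With (8), the first inequality gives the bound on $\Lambda_nb$ in (L3). As $\delta$ is arbitrary, the second gives
$$\sup_f\int|g_f(Tz)-g_f(Tz')|\,d\pi_n=o(t).\tag{12}$$
Use (12) both for $h$ and for $h=0$, together with (9). This proves the rest of (L3).

The case $h=0$ also gives
$$\sup_f|\nu_ng_f-\Phi f|=o(t),\qquad \sup_{f,f'}|(\nu_n-\nu)(g_fg_{f'})|\to0.\tag{13}$$

### Step 4: the weighted process

Let $W$ be Gaussian white noise with intensity $\nu$, multiplied by $(\mathsf E\xi_1^2)^{1/2}$. Fix an integer $M\ge1$, and consider $W_n$ on the functions $g_f$ and $1\{z_j\ge s\}$, $2^{-M}\le s\le2^M$.

All mixed second moments under $\nu_n$ converge to those under $\nu$. For two functions $g_f$, this is (13). For two indicators, it is regular variation. For one of each, use (12) with $h=0$ and the fact that $\nu\{z_j=s\}=0$. The centring contributes $O(k/n)$ to the covariances. The Lindeberg theorem now gives finite-dimensional convergence to $W$.

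The index class is manageable, hence totally bounded in $L^2(\nu)$. Apply (2) to differences, using (13) and the identity $\nu_n\{z_j\ge s\}=1/s$ for $s\ge k/n$. This gives asymptotic equicontinuity, so the convergence is functional.

Define
$$H_{nj}(s)=-s\,W_n\{z_j\ge s\},\qquad H_j(s)=-s\,W\{z_j\ge s\}.$$
The process $W\{z_j\ge s\}$ is a Brownian motion in time $1/s$, so $H_j$ is continuous. By (1), $\mathsf E\sup_{s\ge2^l}|W_n\{z_j\ge s\}|\le K2^{-l/2}$ for every $l\in\mathbb Z$. Therefore
$$\mathsf E\sup_{s\notin[2^{-M},2^M]}\frac{|H_{nj}(s)|}{(1\vee s)^{2/3}}\le K\sum_{|l|\ge M}\frac{2^{l/2}}{(1\vee2^l)^{2/3}}.$$
The right side does not depend on $n$ and tends to zero as $M\to\infty$. The same bound holds for $H_j$ by Doob's inequality. So $H$ lies in the closure of $\mathcal H$, and
$$\big((W_ng_f)_f,H_n\big)\rightsquigarrow\big((Wg_f)_f,H\big)\quad\text{in }\ell^\infty(\mathcal F)\times\mathbb B,\tag{14}$$
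with a tight limit.

At $s=Z^n_{ij}$ we have, almost surely, $R^\xi_{ij}/k=1/s+tW_n\{z_j\ge s\}$. Put $\hat Y_{ij}=\log(k/R^\xi_{ij})$. We obtain the exact identity
$$\hat Y_{ij}-Y_{ij}=-\log\{1-tH_{nj}(Z^n_{ij})\}.$$
On $D_n$ we have $|tH_n|\le k^{-1/18}\|H_n\|_\rho=o_P(1)$. Expanding the logarithm proves (L1).

### Step 5: conclusion

Lemma 4 and (13) give, uniformly in $f$,
$$\sqrt k(\hat\Phi^\xi f-\Phi f)=W_ng_f+L_f(H_n)+o_P(1).\tag{15}$$
We have
$$\int_0^1\frac{\theta_j}{r}1\{z_j\ge\theta_j/r\}\,dr=\theta_j\log_+\frac{z_j}{\theta_j}.$$
By Fubini's theorem, the leading term in (15) is therefore $W_n\psi_f$. Taking $\xi\equiv1$ proves statement 1.

By (14) and the continuous mapping theorem, (15) converges weakly to $Wg_f+L_f(H)$. The function $s1\{z_j\ge s\}$ has $L^2(\nu)$ norm $s^{1/2}$, and $r^{-1/2}$ is integrable on $(0,1)$. So the integrals defining $\psi_f$ are Bochner integrals in $L^2(\nu)$, and the limit equals $W\psi_f$. This proves statement 2.

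Finally, subtract the unweighted version of (15) from the weighted one:
$$\sqrt k(\hat\Phi^\xi-\hat\Phi)f=t\sum_i(\xi_i-1)\psi_f(Z_i^n)+o_P(1).$$
For independent weight sequences, the multipliers $1,\xi^{(1)}-1,\xi^{(2)}-1,\dots$ are orthonormal. The argument of Step 4, applied to them jointly, gives independent white noises in the limit. This proves statement 3. ∎

## 6. Proof of Theorem 3

Increase $\omega$ slightly, keeping $\omega<1/2$. Condition (C) still holds, and now $\{u_j(1-u_j)\}^\omega c(u)$ also tends to zero at both ends of almost every chord in direction $j$.

Put $\chi(u)=u^{1-\omega}-(1-u)^{1-\omega}$. This is a definable increasing bijection from $(0,1)$ to $(-1,1)$, and $\chi'(u)\asymp\{u(1-u)\}^{-\omega}$. Apply it coordinatewise to define $Y_i=\chi(U_i)$ and $\hat Y_i=\chi(\hat U_i)$. The sets $\chi(A)$ form an admissible class. The density of $Y_1$ is $\lambda(y)=c(u)/\prod_j\chi'(u_j)$. By (C), it is line-dominated on $\Omega=(-1,1)^d$.

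We apply Lemma 4 with $k=n$, $\xi\equiv1$, $\rho\equiv1$, $B=\mathbb R^d$ and the moduli $o_{\chi(A)}$. Let $\mathcal H$ consist of the maps with $h_j\in C_c^\infty(-1,1)$, and put
$$D_n=\chi\big([n^{-2/3},1-n^{-2/3}]^d\big).$$
Manageability follows as in Step 1 of Section 5. Lemma 5 gives (L3), with $L_A(h)=\sum_j\int h_j\,d\mu_{\chi(A),j}$.

Put $H_{nj}(\chi(u))=\chi'(u)\alpha_{nj}(u)$, and let $H_{nj}$ vanish outside $(-1,1)$. For every $b\in(0,1/2)$, the process $\alpha_{nj}(u)/\{u(1-u)\}^b$ converges weakly in the supremum norm to a continuous Gaussian process that vanishes at 0 and 1 [9, Theorem G.1 with $v=1$]. Taking $b=\omega$, we see that $H_n$ converges to a tight limit in the closure of $\mathcal H$. The convergence is joint with that of $(\alpha_n(A))_{A\in\mathcal A}$, because $\mathcal A$ is a VC class and the finite-dimensional distributions converge jointly.

We have $\hat U_{ij}-U_{ij}=t\alpha_{nj}(U_{ij})+O(1/n)$. Taking $b=1/3$ gives, uniformly over $Y_i\in D_n$,
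$$\frac{|\hat U_{ij}-U_{ij}|}{U_{ij}(1-U_{ij})}=O_P(n^{-1/18}).$$
By the mean value theorem,
$$\hat Y_{ij}-Y_{ij}=\chi'(U_{ij})(1+o_P(1))\{t\alpha_{nj}(U_{ij})+O(1/n)\}=tH_{nj}(Y_{ij})+o_P(t),$$
since $\chi'(U_{ij})/n\le Kn^{2\omega/3-1}=o(t)$. This is (L1).

Lemma 4 now yields $\sqrt n(\hat C_n-C)(A)=\alpha_n(A)+L_A(H_n)+o_P(1)$, uniformly in $A$. Changing back to the coordinates $u$ gives
$$L_A(H_n)=\sum_j\int\alpha_{nj}(u_j)\,c(u)\,\partial_j1_A(du).$$
Weak convergence follows from the continuous mapping theorem. ∎
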